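\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of stability for piecewise-smooth solutions]{A short proof of $L^2$ stability for piecewise-smooth solutions to hyperbolic balance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of a theorem of Krupa: a piecewise-Lipschitz solution to a system of balance laws, with one extremal shock of arbitrary size, is stable in $L^2$ up to a shift among bounded entropic solutions with strong traces. In the theory of a-contraction the shift is built from the weight $a$, and the two sides of the shock are estimated together. We use instead a shift of the type introduced by Leger and Vasseur, which involves no weight, and prove one estimate on each side of it. The weight is chosen last, when the two estimates are added.
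\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for $n$ balance laws in one space dimension,
\begin{equation}\label{system}
\begin{cases}
\partial_t u+\partial_x f(u)=G(u(\cdot,t))(x), & x\in\R,\ 0<t<T,\\
u(x,0)=u^0(x), & x\in\R.
\end{cases}
\end{equation}
The flux $f$ is of class $C^2$ on an open convex set $\mathcal V\subseteq\R^n$. The source $G$ is an operator on $(L^2(\R))^n$ which commutes with translations and satisfies
\begin{equation}\label{source}
\|G(g_1)-G(g_2)\|_{L^2(I)}\le C_G\|g_1-g_2\|_{L^2(I)},\qquad
\|G(g)\|_{L^\infty(\R)}\le C_G\|g\|_{L^\infty(\R)}
\end{equation}
for all intervals $I$. By the first bound, $G(g)|_I$ depends only on $g|_I$. Hence $G$ also acts on bounded functions, with the same properties.

The system carries an entropy $\eta\in C^3(\mathcal V)$ with $\nabla^2\eta>0$, and an entropy flux $q\in C^2(\mathcal V)$ with $\nabla q=\nabla\eta\nabla f$. Gradients of scalar functions are row vectors. Differentiating this relation shows that $\nabla^2\eta\nabla f$ is symmetric. The eigenvalues of $\nabla f(v)$ are therefore real, and the smallest is the continuous function
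\begin{equation}\label{rayleigh}
\lambda_1(v)=\min_{|z|=1}\frac{z^T\nabla^2\eta(v)\nabla f(v)z}{z^T\nabla^2\eta(v)z}.
\end{equation}

We call a solution \emph{bounded} if its values lie in a compact subset of $\mathcal V$; when $\mathcal V=\R^n$ this just means $u\in L^\infty$. A bounded weak solution is always identified with its representative that is weak-$*$ continuous in time. It is \emph{entropic} if
\begin{equation}\label{entropic}
\int_0^T\!\!\int_\R\big[\partial_t\phi\,\eta(u)+\partial_x\phi\,q(u)+\phi\,\nabla\eta(u)G(u)\big]\,dx\,dt+\int_\R\phi(x,0)\,\eta(u^0)\,dx\ge0
\end{equation}
for each Lipschitz $\phi\ge0$ with compact support in $\R\times[0,T)$. A triple $(u_L,u_R,\sigma)$ with $u_L\ne u_R$ is an \emph{entropic Rankine--Hugoniot discontinuity} if
\begin{equation}\label{RH}
f(u_R)-f(u_L)=\sigma(u_R-u_L),\qquad q(u_R)-q(u_L)\le\sigma\big(\eta(u_R)-\eta(u_L)\big).
\end{equation}

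The relative entropy method of Dafermos \cite{Daf} and DiPerna \cite{DiP} compares two solutions by means of
\[
\eta(v|w)\coloneqq\eta(v)-\eta(w)-\nabla\eta(w)(v-w),\qquad
q(v;w)\coloneqq q(v)-q(w)-\nabla\eta(w)\big(f(v)-f(w)\big).
\]
We denote the flux of relative entropy across a curve of speed $\sigma$ by
\[
F(v,w,\sigma)\coloneqq q(v;w)-\sigma\,\eta(v|w).
\]

When the reference solution contains a shock, the shock has to be moved along an artificial curve, the \emph{shift}. This was done by Leger \cite{Leg} for scalar laws and by Leger and Vasseur \cite{LV} for extremal shocks of systems. Vasseur \cite{Vas} then obtained a contraction by giving the relative entropy a weight $a$ on one side of the shock, and Kang and Vasseur \cite{KV} developed this into the theory of a-contraction. These results concern a shock joining two constant states $u_L$ and $u_R$. If the reference solution is only piecewise smooth, translating it produces an error which is linear in the speed of the translation. Krupa and Vasseur \cite{KrV} (for scalar laws) and Krupa \cite{Kru} (for systems) absorbed this error by making the shift dissipate the square of that speed. Our purpose is to give a simpler proof of the main theorem of \cite{Kru}. The hypotheses it refers to are stated in Section~\ref{sec:hyp}.

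\begin{theorem}[Main theorem -- Krupa \cite{Kru}]\label{main}
Let $R>0$ and $0<T\le\infty$. Let $u$ and $\bar u$ be bounded entropic solutions to \eqref{system} with data $u^0$ and $\bar u^0$, and let $u$ have the strong trace property. Suppose that $\bar u$ is Lipschitz on $\{x<s(t)\}$ and on $\{x>s(t)\}$ for a Lipschitz function $s\colon[0,T)\to\R$, and that for some $\rho>0$ the traces $\bar u_\pm(t)\coloneqq\bar u(s(t)\pm,t)$ satisfy
\begin{equation}\label{gap}
|\bar u_+(t)-\bar u_-(t)|>\rho\qquad\text{for all }t\in[0,T).
\end{equation}
Suppose either that this discontinuity is a $1$-shock and $(\mathcal H)$ holds, or that it is an $n$-shock and $(\mathcal H)^*$ holds.

Then there are a Lipschitz function $X\colon[0,T)\to\R$ with $X(0)=0$ and constants $\mu_1,\mu_2,r>0$ such that, for every $t_0\in[0,T)$,
\begin{multline}\label{estimate}
\int_{s(0)-R}^{s(0)+R}\big|u(x,t_0)-\bar u(x+X(t_0),t_0)\big|^2\,dx+\int_0^{t_0}\dot X(t)^2\,dt\\
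\le\mu_2e^{\mu_1t_0}\int_{s(0)-R-rt_0}^{s(0)+R+rt_0}\big|u^0(x)-\bar u^0(x)\big|^2\,dx.
\end{multline}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item Inequality \eqref{estimate} contains both conclusions of \cite{Kru}, the stability estimate and the control on $\dot X$.
\item Let $K\subset\mathcal V$ be a compact convex set containing the values of $u$ and $\bar u$. The speed $r$ depends only on $f$, $\eta$ and $K$. For $T<\infty$ the other constants behave as in \cite{Kru}: $\mu_2$ depends also on $\rho$ and on the family of shock curves in the hypotheses, and $\mu_1$ depends further on $C_G$, $\mathrm{Lip}[\bar u]$, $R$ and $T$. Alternatively, one can take $\mu_1$ independent of $R$ and $T$ at the price of a factor $1+2R$ in $\mu_2$. This second choice covers $T=\infty$.
\end{itemize}
\end{remark}

Most of the work in \cite{Kru} goes into the dissipation estimate for the shift, Proposition~4.1 there. The velocity of that shift jumps across the boundary of the set
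\[
R_a=\{v:\eta(v|u_L)\le a\,\eta(v|u_R)\}.
\]
One must localize $R_a$, bound $\eta(v|u_L)-a\eta(v|u_R)$ from below away from it, balance the fluxes on the two sides against each other in three ranges of the shock parameter, and treat the four positions of the traces of $u$ relative to $R_a$. Later treatments \cite{GKV,Che} are organized around the same set, and Krupa's proposition is quoted for large shocks in \cite{CFK}.

Our proof needs none of these steps. For a $1$-shock, we let $h=s-X$ follow the continuous velocity
\begin{equation}\label{velocity}
V(v,t)\coloneqq\lambda_1(v)-M|v-\bar u_-(t)|-\epsilon,
\end{equation}
with suitable constants $M,\epsilon>0$. Writing $u_\pm$ for the traces of $u$ along $h$, we show that
\[
F(u_-,\bar u_-,\dot h)\ge c|u_--\bar u_-|^2,\qquad
F(u_+,\bar u_+,\dot h)\le C|u_--\bar u_-|^2-c\dot X^2.
\]
The size of $C$ is irrelevant, because the weight $a\le c/C$ is chosen afterwards. In particular, the second inequality is trivial unless $u_-$ is close to $\bar u_-$. In that case it follows from one integration along the shock curve.

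The closest antecedent of this argument is \cite{LV}. The velocity \eqref{velocity} is a variant of the velocity $\min\{q(v;u_L)/\eta(v|u_L),\lambda_1(v)\}-\epsilon$ used there, and the idea of the first inequality is theirs. In \cite{LV}, however, $\epsilon$ shrinks with the initial perturbation and the flux on the right is estimated to first order, which does not give a linear stability estimate. The derivative of the flux along a shock curve goes back to Lax \cite{Lax} and DiPerna \cite{DiP}. Second-order bounds for this flux, for left states in $R_a$, occur within the case analysis of \cite{Kru}, which follows \cite{KV}. Our contribution is the observation that, for a \emph{fixed} $\epsilon$, the second inequality holds for all values of the traces, together with a direct proof of it. As in \cite{Kru}, our weight depends on $K$. We do not recover the finer information on the weight found in \cite{Vas,GKV}, which Theorem~\ref{main} does not require.

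Section~\ref{sec:hyp} lists the hypotheses, and Section~\ref{sec:lemmas} contains two standard computations. The shift is constructed in Section~\ref{sec:shift}, and the theorem is proved in Section~\ref{sec:proof}. The appendix proves the classical facts we use about Filippov flows.

\section{Hypotheses on the system}\label{sec:hyp}

Let $I_-\coloneqq\{\bar u_-(t):0\le t<T\}$. We say that $(\mathcal H)$ holds if there is $r_0>0$ such that $N\coloneqq\{v:\dist(v,I_-)<r_0\}$ lies in $\mathcal V$ and the following are true.

\begin{itemize}
\item $(\mathcal H1)$: From each $v\in N$ there issues a curve $S_v\colon[0,\xi_v)\to\mathcal V$, parameterized by arc length, with speeds $\sigma_v(\xi)$ such that $S_v(0)=v$ and
\begin{equation}\label{hugoniot}
f(S_v(\xi))-f(v)=\sigma_v(\xi)\big(S_v(\xi)-v\big).
\end{equation}
The endpoint $\xi_v\in(0,\infty]$ is continuous in $v$. The maps $S$ and $\sigma$ are $C^1$ on $\mathcal D\coloneqq\{(v,\xi):v\in N,\ 0\le\xi<\xi_v\}$, and
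\begin{itemize}
\item[(a)] $\sigma_v(0)=\lambda_1(v)$ and $\sigma_v'(\xi)<0$;
\item[(b)] $\frac{d}{d\xi}\eta(v|S_v(\xi))>0$ for $\xi>0$.
\end{itemize}
\item $(\mathcal H2)$: Every entropic Rankine--Hugoniot discontinuity $(u_L,u_R,\sigma)$ has $\sigma>\lambda_1(u_R)$.
\item $(\mathcal H3)$: Every entropic Rankine--Hugoniot discontinuity $(u_L,u_R,\sigma)$ with $u_L\in N$ and $\sigma\le\lambda_1(u_L)$ has the form $(u_L,S_{u_L}(\xi),\sigma_{u_L}(\xi))$ with $(u_L,\xi)\in\mathcal D$.
\end{itemize}

The discontinuity of $\bar u$ is a \emph{$1$-shock} if $\bar u_+(t)$ lies on the curve issuing from $\bar u_-(t)$. By the Rankine--Hugoniot relation, \eqref{gap} and the choice of parameter, we then have for almost every $t$
\begin{equation}\label{reference}
\bar u_+=S_{\bar u_-}(\bar\xi),\qquad \dot s=\sigma_{\bar u_-}(\bar\xi),\qquad\text{for some }\bar\xi=\bar\xi(t)\ge\rho.
\end{equation}

The reflection $x\mapsto-x$ replaces $(f,q)$ by $(-f,-q)$ and exchanges the first and last characteristic families. We say that $(\mathcal H)^*$ holds, and that $\bar u$ has an \emph{$n$-shock}, if after this reflection $(\mathcal H)$ holds and $\bar u$ has a $1$-shock.

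\begin{remark}
These are the hypotheses of \cite{Kru}, which are adapted from \cite{LV,KV}, with two relaxations. We ask only for continuity of $v\mapsto\xi_v$, and we omit condition (c) of \cite{Kru}, which prevents the shock curves from winding.
\end{remark}

\begin{definition}[\cite{LV}]\label{traces}
A bounded function $u$ has the \emph{strong trace property} if to each Lipschitz $h\colon[0,T)\to\R$ there correspond functions $u_\pm\colon[0,T)\to\R^n$ with
\[
\lim_{k\to\infty}\int_0^{t_0}\esssup_{0<y<1/k}\big|u(h(t)\pm y,t)-u_\pm(t)\big|\,dt=0\qquad\text{for all }t_0<T.
\]
\end{definition}

The integrand is nonincreasing in $k$. So for almost every $t$, the states $u_\pm(t)$ are the one-sided essential limits of $u(\cdot,t)$ at $h(t)$.

\section{Technical Lemmas}\label{sec:lemmas}

From now on $u$ and $\bar u$ are as in Theorem~\ref{main}, with values in a compact convex set $K\subset\mathcal V$. The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on the system, $K$, $N$, $r_0$, $\rho$ and $\mathrm{Lip}[\bar u]$.

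\begin{lemma}\label{taylor}
There are $c,C,M>0$, depending only on $f$, $\eta$ and $K$, such that for $v,w\in K$,
\begin{gather}
c|v-w|^2\le\eta(v|w)\le C|v-w|^2,\qquad |q(v;w)|\le M\eta(v|w),\label{quadratic}\\
q(v;w)\ge\big(\lambda_1(v)-M|v-w|\big)\,\eta(v|w).\label{slowest}
\end{gather}
\end{lemma}

\begin{proof}
With $z=v-w$ and $w_\theta=w+\theta z$,
\[
\eta(v|w)=\int_0^1\big(\nabla\eta(w_\theta)-\nabla\eta(w)\big)z\,d\theta,\qquad
q(v;w)=\int_0^1\big(\nabla\eta(w_\theta)-\nabla\eta(w)\big)\nabla f(w_\theta)z\,d\theta.
\]
This gives \eqref{quadratic}. Since $\nabla\eta(w_\theta)-\nabla\eta(w)=\theta z^T\nabla^2\eta(v)+O(|z|^2)$ and $\nabla f(w_\theta)=\nabla f(v)+O(|z|)$, it also gives
\[
q(v;w)-\lambda_1(v)\eta(v|w)=\tfrac12z^T\nabla^2\eta(v)\big(\nabla f(v)-\lambda_1(v)\big)z+O(|z|^3).
\]
The quadratic form is nonnegative by \eqref{rayleigh}, and $|z|^3\le C|z|\,\eta(v|w)$.
\end{proof}

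We fix this $M$ and put
\[
\Lambda\coloneqq1+M(1+\diam K)+\max_K|\lambda_1|.
\]

The second lemma is the computation of Dafermos and DiPerna for a translated reference solution, as in \cite{KrV,Kru}.

\begin{lemma}[Local relative entropy inequality]\label{local}
Let $h\colon[0,T)\to\R$ be Lipschitz with $h(0)=s(0)$. Put $X=s-h$ and $\tilde u(x,t)=\bar u(x+X(t),t)$. If $\phi\ge0$ is Lipschitz, has compact support in $\R\times[0,T)$, and vanishes on the curve $x=h(t)$, then
\begin{multline}\label{local_ineq}
\int_0^T\!\!\int_\R\big[\partial_t\phi\,\eta(u|\tilde u)+\partial_x\phi\,q(u;\tilde u)\big]\,dx\,dt+\int_\R\phi(x,0)\,\eta(u^0|\bar u^0)\,dx\\
\ge-C\int_0^T\!\!\int_\R\phi\,\big(|u-\tilde u|^2+|\dot X||u-\tilde u|\big)\,dx\,dt.
\end{multline}
\end{lemma}

\begin{proof}
On each side of the curve, $\tilde u$ is Lipschitz and $\partial_t\tilde u=G(\tilde u)+(\dot X-\nabla f(\tilde u))\partial_x\tilde u$ almost everywhere. By the symmetry of $\nabla^2\eta\nabla f$, the row vector $p=\nabla\eta(\tilde u)$ satisfies
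\begin{equation}\label{p}
\partial_tp=G(\tilde u)^T\nabla^2\eta(\tilde u)+\partial_xp\,\big(\dot X-\nabla f(\tilde u)\big).
\end{equation}
Write
\[
\eta(u|\tilde u)=\eta(u)-pu+\big[p\tilde u-\eta(\tilde u)\big],\qquad
q(u;\tilde u)=q(u)-pf(u)+\big[pf(\tilde u)-q(\tilde u)\big].
\]
For the first terms use \eqref{entropic}. For the second terms test \eqref{system} with $\phi p$, which is Lipschitz because $\phi$ vanishes on the curve. Integrate the brackets by parts, using $\partial_t[p\tilde u-\eta(\tilde u)]=\partial_tp\,\tilde u$ and $\partial_x[pf(\tilde u)-q(\tilde u)]=\partial_xp\,f(\tilde u)$. This bounds the left side of \eqref{local_ineq} from below by $-\iint\phi\,\mathcal R$, where
\[
\mathcal R=\big(\nabla\eta(u)-p\big)G(u)-\partial_tp\,(u-\tilde u)-\partial_xp\,\big(f(u)-f(\tilde u)\big).
\]
With $z=u-\tilde u$, substituting \eqref{p} gives
\begin{align*}
\mathcal R={}&\big(\nabla\eta(u)-p\big)\big(G(u)-G(\tilde u)\big)+\big(\nabla\eta(u)-p-z^T\nabla^2\eta(\tilde u)\big)G(\tilde u)\\
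&-\partial_xp\,\big(f(u)-f(\tilde u)-\nabla f(\tilde u)z\big)-\dot X\,\partial_xp\,z.
\end{align*}
Shrinking $I$ to a point in \eqref{source} shows that $|G(u)-G(\tilde u)|\le C_G|z|$ almost everywhere. Also $|G(\tilde u)|+|\partial_xp|\le C$. Hence $|\mathcal R|\le C(|z|^2+|\dot X||z|)$.
\end{proof}

\section{Construction of the shift}\label{sec:shift}

Throughout this section $\bar u$ has a $1$-shock and $(\mathcal H)$ holds. The constants here do not involve $C_G$ or $\mathrm{Lip}[\bar u]$.

\begin{proposition}[Two one-sided estimates]\label{shift}
There is a Lipschitz function $h\colon[0,T)\to\R$ with $h(0)=s(0)$ and $|\dot h|\le\Lambda$ such that the traces $u_\pm$ of $u$ along $h$ satisfy, for almost every $t$,
\begin{align}
F(u_-,\bar u_-,\dot h)&\ge c|u_--\bar u_-|^2,\label{left}\\
F(u_+,\bar u_+,\dot h)+c|\dot h-\dot s|^2&\le C|u_--\bar u_-|^2.\label{right}
\end{align}
\end{proposition}

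The proof rests on two lemmas. The first concerns the shock curves alone.

\begin{lemma}[The flux along a shock curve]\label{curve}
There are $\delta\in(0,r_0/2]$ and $c_1,C_1>0$ with the following property. Let $u_L\in I_-$ and $u_R=S_{u_L}(\bar\xi)\in K$ with $\bar\xi\ge\rho$. If $d\coloneqq|v-u_L|\le\delta$ and $S_v(\xi)\in K$, then
\begin{align}
F\big(S_v(\xi),u_R,\sigma_v(\xi)\big)&\le C_1d^2-c_1|\xi-\bar\xi|^2,\label{curve_flux}\\
|\sigma_v(\xi)-\sigma_{u_L}(\bar\xi)|&\le C_1\big(d+|\xi-\bar\xi|\big).\label{curve_speed}
\end{align}
\end{lemma}

The second is classical \cite{Fil,LV} and is proved in the appendix.

\begin{lemma}[Filippov flows]\label{filippov}
Let $V\colon K\times[0,T)\to[-\Lambda,\Lambda]$ be continuous. Then there is a Lipschitz function $h$ with $h(0)=s(0)$ such that, for almost every $t$,
\begin{enumerate}
\item[(i)] $\dot h$ lies in the closed interval with endpoints $V(u_-,t)$ and $V(u_+,t)$;
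\item[(ii)] either $u_-=u_+$, or $(u_-,u_+,\dot h)$ is an entropic Rankine--Hugoniot discontinuity.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{curve}}\hfill

\noindent\underline{Step 1}: \emph{the formula of Lax and DiPerna.}
Fix $v\in N$ and $w\in\mathcal V$, and abbreviate $S=S_v(\xi)$, $\sigma=\sigma_v(\xi)$. Differentiating \eqref{hugoniot} gives $(\nabla f(S)-\sigma)S'=\sigma'(S-v)$. Therefore
\begin{equation}\label{lax}
\begin{aligned}
\frac{d}{d\xi}F(S,w,\sigma)
&=\big(\nabla\eta(S)-\nabla\eta(w)\big)\big(\nabla f(S)-\sigma\big)S'-\sigma'\eta(S|w)\\
&=\sigma'\big[\big(\nabla\eta(S)-\nabla\eta(w)\big)(S-v)-\eta(S|w)\big]\\
&=\sigma'\big[\eta(v|S)-\eta(v|w)\big].
\end{aligned}
\end{equation}
Taking $w=v$ gives $F(S,v,\sigma)\le0$. In view of \eqref{hugoniot}, this says that $(v,S,\sigma)$ satisfies \eqref{RH}.

\smallskip
\noindent\underline{Step 2}: \emph{uniformity of the constants.}
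We claim that
\[
P\coloneqq\{(v,\xi)\in\mathcal D:\dist(v,I_-)\le r_0/2,\ S_v(\xi)\in K\}
\]
is compact. Given $(v_k,\xi_k)\in P$, we may assume that $v_k\to v\in N$ and $S_{v_k}(\xi_k)\to w\in K$. If $w\ne v$, the speeds converge by \eqref{hugoniot}, and the limit is an entropic discontinuity of speed at most $\lambda_1(v)$. Then $w=S_v(\xi)$ for some $\xi<\xi_v$, by $(\mathcal H3)$. If $w=v$, the same holds with $\xi=0$. Fix $\xi^*\in(\xi,\xi_v)$. By (b), $\eta(v|w)<\eta(v|S_v(\xi^*))$. So for large $k$ we have $\eta(v_k|S_{v_k}(\xi_k))<\eta(v_k|S_{v_k}(\xi^*))$, and thus $\xi_k<\xi^*$. A subsequence therefore converges to a point of $\{v\}\times[0,\xi^*]\subset\mathcal D$, and this point lies in $P$.

Since $\mathcal D$ is open in $\R^n\times[0,\infty)$, we can now fix $\delta\in(0,r_0/2]$ so that the compact set
\[
Q\coloneqq\{(v+z,\theta\xi):(v,\xi)\in P,\ |z|\le\delta,\ 0\le\theta\le1\}
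\]
lies in $\mathcal D$. On $Q$, the maps $S$, $\sigma$ and their first derivatives are bounded, and $\sigma_v'\le-c$.

\smallskip
\noindent\underline{Step 3}: \emph{integration.}
Let $u_L,u_R,\bar\xi,v,\xi$ be as in the lemma. The points $(u_L,\bar\xi)$ and $(v,\xi)$ lie in $P$, so the segments joining them to $(v,\bar\xi)$ lie in $Q$. This gives \eqref{curve_speed}, and also $|S_v(\bar\xi)-u_R|\le Cd$. Put $\Phi(\zeta)=F(S_v(\zeta),u_R,\sigma_v(\zeta))$. By \eqref{quadratic}, applied on the convex hull of $S(Q)$, we have $\Phi(\bar\xi)\le Cd^2$. Moreover, for $\zeta$ between $\bar\xi$ and $\xi$,
\[
\eta(v|S_v(\zeta))-\eta(v|u_R)=\eta(v|S_v(\zeta))-\eta(v|S_v(\bar\xi))+O(d)=m\,(\zeta-\bar\xi)+O(d),
\]
where $m=m(v,\bar\xi,\zeta)$ is the mean value of the derivative in (b) between $\bar\xi$ and $\zeta$. The function $m$ is continuous and positive on the compact set where $(v,\bar\xi),(v,\zeta)\in Q$ and $\bar\xi\ge\rho$. Hence $m\ge c$. Whichever of $\xi$ and $\bar\xi$ is larger, \eqref{lax} now gives
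\[
\Phi(\xi)=\Phi(\bar\xi)+\int_{\bar\xi}^{\xi}\sigma_v'(\zeta)\big[m\,(\zeta-\bar\xi)+O(d)\big]\,d\zeta
\le Cd^2-c|\xi-\bar\xi|^2+Cd\,|\xi-\bar\xi|.
\]
Young's inequality yields \eqref{curve_flux}.\qed

\subsection{Proof of Proposition \ref{shift}}
Fix $\epsilon\in(0,\min\{1,\delta\}]$ such that
\begin{equation}\label{epsilon}
(1+M)\,\epsilon\max_{v,w\in K}\eta(v|w)\le\tfrac12c_1\rho^2.
\end{equation}
The velocity $V$ in \eqref{velocity} is continuous and bounded by $\Lambda$ on $K\times[0,T)$. Let $h$ be given by Lemma~\ref{filippov}; by (i), $|\dot h|\le\Lambda$. Fix a time at which (i), (ii) and \eqref{reference} hold, and put $d=|u_--\bar u_-|$.

\smallskip
\noindent\underline{Step 1}: \emph{the left side.}
We have
\begin{equation}\label{upstream}
\dot h\le V(u_-,t)=\lambda_1(u_-)-Md-\epsilon.
\end{equation}
Indeed, if $u_+=u_-$, then (i) gives equality. Otherwise (ii) and $(\mathcal H2)$ give $\dot h>\lambda_1(u_+)>V(u_+,t)$, and \eqref{upstream} again follows from (i). By \eqref{slowest} and \eqref{upstream},
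\[
F(u_-,\bar u_-,\dot h)\ge\epsilon\,\eta(u_-|\bar u_-)\ge cd^2,
\]
which is \eqref{left}.

\smallskip
\noindent\underline{Step 2}: \emph{the right side.}
By \eqref{RH}, $|\dot s|\le\max_K|\nabla f|$. Thus both $|\dot h-\dot s|$ and $F(u_+,\bar u_+,\dot h)$ are bounded, and for $d\ge\epsilon$ we obtain \eqref{right} by taking $C$ large. Assume then that $d<\epsilon$. We use Lemma~\ref{curve} with $(u_L,u_R,v)=(\bar u_-,\bar u_+,u_-)$.

If $u_+\ne u_-$, then (ii), \eqref{upstream} and $(\mathcal H3)$ show that $u_+=S_{u_-}(\xi)$ and $\dot h=\sigma_{u_-}(\xi)$ for some $\xi$. Adding a small multiple of the square of \eqref{curve_speed} to \eqref{curve_flux} gives \eqref{right}.

If $u_+=u_-$, then $u_+=S_{u_-}(0)$ and $\dot h=\sigma_{u_-}(0)-Md-\epsilon$. By \eqref{curve_flux} with $\xi=0$, and by \eqref{epsilon},
\[
F(u_+,\bar u_+,\dot h)\le C_1d^2-c_1\rho^2+(Md+\epsilon)\,\eta(u_+|\bar u_+)\le C_1d^2-\tfrac12c_1\rho^2.
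\]
Since $|\dot h-\dot s|$ is bounded, \eqref{right} holds for $c$ small.\qed

\section{Proof of the main theorem}\label{sec:proof}

Reflection in $x$ preserves the assumptions on the source, the strong trace property and the form of \eqref{estimate}. So it suffices to treat a $1$-shock. Take $h$ from Proposition~\ref{shift}, and let $X=s-h$ and $\tilde u$ be as in Lemma~\ref{local}. With the constants of \eqref{left} and \eqref{right}, put $a=\min\{1,c/C\}$ and $\kappa=ac$. Then, for almost every $t$,
\begin{equation}\label{dissipation}
aF(u_+,\bar u_+,\dot h)-F(u_-,\bar u_-,\dot h)\le-\kappa\dot X^2.
\end{equation}

It remains to integrate over a cone. The case $t_0=0$ only requires $\mu_2\ge1$, so fix $t_0\in(0,T)$. Set $r=2\Lambda$ and
\[
J(t)\coloneqq\{x:|x-s(0)|<R+\Lambda(2t_0-t)\},\qquad0\le t\le t_0.
\]
Then $J(0)$ is the interval on the right of \eqref{estimate}, of length $L=2(R+rt_0)$. Each $J(t)$ contains the intervals of radius $R$ about $s(0)$ and about $h(t)$. For a parameter $\beta\ge0$, define
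\[
\psi(x,t)\coloneqq\big(1+\beta e^{-|x-h(t)|}\big)\cdot\begin{cases}1,&x<h(t),\\ a,&x>h(t),\end{cases}
\qquad E(t)\coloneqq\int_{J(t)}\psi\,\eta(u|\tilde u)\,dx.
\]
(For $T<\infty$ the choice $\beta=0$ is enough.) Off the curve $x=h(t)$ we have $|\partial_x\psi|\le\psi$ and $|\partial_t\psi|\le\Lambda\psi$. Also
\begin{equation}\label{mass}
\int_{J(t)}\psi\,dx\le L+2\beta\le(1+\beta)\nu,\qquad\text{where }\nu\coloneqq2+\frac{L}{1+\beta}.
\end{equation}

Let $\tau\in(0,t_0)$ be a Lebesgue point of $E$. Apply Lemma~\ref{local} with
\[
\phi=\psi\cdot\min\{1,k(\tau-t)_+\}\cdot\min\big\{1,\ k\dist\big(x,\{h(t)\}\cup(\R\setminus J(t))\big)\big\},
\]
and let $k\to\infty$. The derivative of the second factor produces $-E(\tau)$. Near the two ends of $J(t)$, the derivatives of the third factor produce nonnegative multiples of $-\Lambda\eta(u|\tilde u)\pm q(u;\tilde u)$. These are nonpositive by \eqref{quadratic} and can be dropped. Near $h(t)$ they produce in the limit, by the strong trace property, $1+\beta$ times the left side of \eqref{dissipation}. The terms containing derivatives of $\psi$ are at most $C\psi|u-\tilde u|^2$. Hence
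\[
E(\tau)+\kappa(1+\beta)\int_0^\tau\dot X^2\,dt\le E(0)+C\int_0^\tau\!\!\int_{J(t)}\psi\,\big(|u-\tilde u|^2+|\dot X||u-\tilde u|\big)\,dx\,dt.
\]
By Young's inequality, $C|\dot X||u-\tilde u|\le\frac{\kappa}{2\nu}\dot X^2+\frac{C^2\nu}{2\kappa}|u-\tilde u|^2$. With \eqref{mass} and \eqref{quadratic}, we get for almost every $\tau\in(0,t_0)$
\[
E(\tau)+\frac\kappa2\int_0^\tau\dot X^2\,dt\le E(0)+C\nu\int_0^\tau E(t)\,dt.
\]
By Gronwall's inequality, the left side is at most $e^{C\nu\tau}E(0)$ for almost every $\tau$. Since $a\le\psi\le1+\beta$, it follows that
\[
\int_{s(0)-R}^{s(0)+R}|u-\tilde u|^2(x,\tau)\,dx+\int_0^\tau\dot X^2\,dt\le C_0(1+\beta)e^{C\nu t_0}\int_{J(0)}|u^0-\bar u^0|^2\,dx,
\]
where $C_0\ge1$ depends only on $a$, $\kappa$ and the constants in \eqref{quadratic}. As $\tau\uparrow t_0$, the function $(u-\tilde u)(\cdot,\tau)$ converges weakly in $L^2_{\mathrm{loc}}$ to $(u-\tilde u)(\cdot,t_0)$. By lower semicontinuity of the norm, the last inequality holds at $\tau=t_0$.

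For $T<\infty$, the choice $\beta=0$ gives \eqref{estimate} with $\mu_2=C_0$ and $\mu_1=2C(1+R+rT)$. For any $T\le\infty$, the choice $\beta=L$ gives $\nu\le3$ and $1+\beta\le(1+2R)e^{2rt_0}$. Then \eqref{estimate} holds with $\mu_2=C_0(1+2R)$ and $\mu_1=3C+2r$. Theorem~\ref{main} follows.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{filippov}}
We use the averaging construction of \cite{LV,Kru}. The function
\[
V_k(x,t)\coloneqq k\int_x^{x+1/k}V(u(y,t),t)\,dy
\]
is bounded by $\Lambda$, measurable in $t$, and $2k\Lambda$-Lipschitz in $x$. So the problem $\dot h_k=V_k(h_k,t)$, $h_k(0)=s(0)$, has a $\Lambda$-Lipschitz solution on $[0,T)$. Along a subsequence, $h_k\to h$ locally uniformly.

Let $V_{\min}(t)$ and $V_{\max}(t)$ be the smaller and the larger of the numbers $V(u_\pm(t),t)$, with the traces taken along $h$. For almost every $t$, the number $\dot h_k(t)$ is an average of $V(u(\cdot,t),t)$ over an interval whose endpoints tend to $h(t)$. Since $V$ is continuous, all limit points of $\dot h_k(t)$ lie in $[V_{\min}(t),V_{\max}(t)]$. Fatou's lemma gives
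\[
\int_{t_1}^{t_2}V_{\min}\,dt\le h(t_2)-h(t_1)\le\int_{t_1}^{t_2}V_{\max}\,dt\qquad\text{for }0\le t_1<t_2<T,
\]
and (i) follows by Lebesgue differentiation.

For (ii), take $\phi=\theta(t)(1-k|x-h(t)|)_+$ in \eqref{entropic}, where $0\le\theta\in C_c^\infty(0,T)$. The terms containing $\theta'$ or $G$ are $O(1/k)$. Letting $k\to\infty$ and using Definition~\ref{traces}, we obtain
\[
\int_0^T\theta\,\Big[q(u_-)-q(u_+)-\dot h\big(\eta(u_-)-\eta(u_+)\big)\Big]\,dt\ge0.
\]
Thus $(u_-,u_+,\dot h)$ satisfies the inequality in \eqref{RH} for almost every $t$. The same test function in the weak form of \eqref{system} gives the equality in \eqref{RH}.\qed

\end{document}
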